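\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\HV}{\mathcal{V}}
\newcommand{\CC}{\mathbf{C}(x,T)}
\newcommand{\Cpol}[1]{\mathcal{C}^{#1}_{pol}}
\newcommand{\CK}{\mathcal{C}^{\infty}_{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[A short proof of discrete-time H\"ormander regularization]{A short proof of the H\"ormander regularization theorem for discrete-time Markov processes}
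\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rey proved that a Markov scheme with Lebesgue-lower-bounded innovations is smoothing, up to a small Gaussian perturbation and uniformly in the time step, when a weak H\"ormander condition holds at its starting point. He deduced rates of convergence to the limiting diffusion in total variation and for densities. We give a short, self-contained proof of these theorems. The discrete Norris lemma is replaced by a moment estimate up to a stopping time, which follows from three algebraic identities and Burkholder's inequality. No cutoff function is used and no Jacobian is inverted. The proof needs no smallness condition on the time step $\delta$, and it improves the rate for densities from $\delta^{\frac12-\epsilon}$ to $\delta^{\frac12}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

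Let $\delta\in(0,1]$, $\pi^{\delta}=\delta\N$ and $\pi^{\delta,\ast}=\pi^{\delta}\setminus\{0\}$. This paper is about the $\R^{d}$-valued scheme
\begin{align}\label{eq:scheme}
X^{\delta}_{t+\delta}=\psi(X^{\delta}_{t},t,\delta^{\frac12}Z^{\delta}_{t+\delta},\delta),\qquad t\in\pi^{\delta},\qquad X^{\delta}_{0}=x .
\end{align}
The map $(x,t,z,y)\mapsto\psi(x,t,z,y)$ is smooth on $\R^{d}\times\R_{+}\times\R^{N}\times[0,1]$, with $\psi(x,t,0,0)=x$. The innovations $Z^{\delta}_{t}\in\R^{N}$ are independent and centered, with identity covariance. Set
\begin{align*}
V_{i}=\partial_{z^{i}}\psi(\cdot,\cdot,0,0)\quad(1\leqslant i\leqslant N),\qquad V_{0}=\Big(\partial_{y}\psi+\frac12\sum_{i=1}^{N}\partial^{2}_{z^{i}}\psi\Big)(\cdot,\cdot,0,0).
\end{align*}
For small $\delta$, the scheme approximates the It\^o diffusion
\begin{align}\label{eq:sde}
\dd X_{t}=V_{0}(X_{t},t)\dd t+\sum_{i=1}^{N}V_{i}(X_{t},t)\dd W^{i}_{t},\qquad X_{0}=x .
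\end{align}

The smoothing properties of diffusions under the bracket condition go back to H\"ormander \cite{Ho}, and were quantified by Kusuoka and Stroock \cite{KS}. For schemes, Bally and Talay \cite{BT} treated the Gaussian Euler scheme under a uniform bracket condition, and Bally and Rey \cite{BR} treated general schemes under uniform ellipticity. Rey \cite{Rey} then obtained regularization estimates for (\ref{eq:scheme}), and convergence in total variation at rate $\delta^{\frac12}$, assuming the weak H\"ormander condition at the single point $(x,0)$. We know of no other proof of these results. As observed in \cite{Rey}, the abstract method of \cite{BCP} loses a power $\delta^{-\epsilon}$.

The proof in \cite{Rey} builds a Malliavin calculus for non-Gaussian innovations and estimates its Ornstein-Uhlenbeck operator. It then proves a discrete version of Norris's lemma \cite{No} through exponential martingale inequalities. It localizes the innovations, the covariance determinant and, for the invariance principle, the H\"ormander condition at intermediate times. Densities are compared by an interpolation theorem. We remove all of these ingredients, by means of four observations.

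\begin{enumerate}[leftmargin=*]
\item \emph{A stopped moment estimate can replace Norris's lemma.} The idea is easiest to see for an It\^o process $Y$, stopped when $\int Y^{2}\dd t$ reaches $\epsilon$. Both terms of $\dd(Y^{3})=3Y^{2}\dd Y+3Y\dd\langle Y\rangle$ contain a factor $Y$. So $Y^{3}$, and hence $Y$, is almost constant up to that time, in every $L^{p}$. This forces the coefficients of $Y$ to be small. The argument works equally well in discrete time (Lemma \ref{lem:norris}).
\item \emph{The tangent flow need not be inverted.} Replacing $(I+B)^{-1}$ by $I-B+B^{2}$ at each step costs $\delta^{\frac12}$ in total, which is harmless.
\item \emph{Gaussian calculus is enough.} Each innovation has a uniform component, which is a smooth function of a Gaussian vector.
\item \emph{Step sizes can be treated as parameters.} The hybrid processes of Lindeberg's method are schemes with variable steps, all started from $(x,0)$. The invariance principle then reduces to Taylor's formula in two step sizes.
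\end{enumerate}
The only non-elementary tool in the proof of the regularization theorem is Burkholder's inequality. No result of \cite{Rey} is used.

Much of the framework is borrowed. The induction over brackets is the classical one \cite{KS,No,Nua}, and the expansions of $Y^{2}$ and of a product already serve in proofs of Norris's lemma, including that of \cite{Rey}. In continuous time, other short routes to non-degeneracy are due to Komatsu and Takeuchi \cite{KT}, Hairer \cite{Ha} and Zhang \cite{Zh}. The splitting of the innovations is Nummelin's \cite{Num}, and the Gaussian perturbation appears in \cite{BT}. The discrete Lie expansion and the comparison of the steps $\delta$ and $\delta/2$ are taken from \cite{Rey}. Several smaller devices are also known: writing uniform variables as functions of Gaussian ones \cite{Pi}, working with the finite-dimensional divergence \cite{Ha}, computing Sobolev norms along random directions \cite[Section 1.5]{Nua}, integrating by parts with an adjugate matrix \cite{NNP}, and bounding an inverse determinant by an integral \cite{BGJ}. What we add is the stopped cubic argument, the approximate inverse, the differentiation in the step sizes, and the resulting proof without localization.

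\subsection{Organization of the paper}
The results are stated in Section \ref{sec:main}. Section \ref{sec:gauss} deduces them from a bound on derivatives (Theorem \ref{th:sob}) and a bound on the inverse covariance (Theorem \ref{th:cov}). These two bounds are proved in Section \ref{sec:est}, using two lemmas whose proofs are in Appendix \ref{app}.

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|_{p}$ for the norm of $L^{p}(\Pb)$, and $\nabla$ for the Jacobian in $x$. The space $\CK$ consists of the smooth compactly supported functions on $\R^{d}$, and $\Cpol{j}$ of the $\mathcal{C}^{j}$ functions whose derivatives of order $0$ to $j$ grow at most polynomially in $x$, uniformly in $t$.

A \emph{test function} is a measurable $f:\R^{d}\to\R$ with $|f(y)|\leqslant\K_{f}(1+|y|^{\p_{f}})$, where $\K_{f},\p_{f}\geqslant0$. Fix $\p_{f}$. If a finite signed measure $\mu$ satisfies $|\mu(f)|\leqslant A\K_{f}$ on $\CK$, then $\int(1+|y|^{\p_{f}})\dd|\mu|\leqslant A$, so the bound holds for all test functions. We use this extension without comment.

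\section{Main results}\label{sec:main}

\subsection{The semigroups and the hypotheses}\;

\noindent\textbf{The semigroups.} Let $Q^{\delta}_{s,t}$ and $P_{s,t}$ be the transition operators of (\ref{eq:scheme}) and (\ref{eq:sde}). The first index is dropped when it is $0$. For $\theta>0$ and an independent standard Gaussian vector $G\in\R^{d}$, set
\begin{align*}
Q^{\delta,\theta}_{T}f(x)=\E[f(X^{\delta}_{T}+\delta^{\theta}G)]=\int f(y)\,q^{\delta,\theta}_{T}(x,y)\dd y .
\end{align*}

\noindent\textbf{Hypotheses on $\psi$.} Let $\K_{r}\geqslant1$ and $\p_{r}\in\N$ be nondecreasing in $r$.
\begin{enumerate}[leftmargin=5em]
\item[$\A_{1}(r)$.] Every derivative of $\psi$ of total order at most $r$, and of order at least one in $(z,y)$, is bounded by $\K_{r}(1+|x|^{\p_{r}}+|\delta^{-\frac12}z|^{\p_{r}})$. Moreover, $\nabla\partial_{y}\psi$, $\nabla\partial_{z^{i}}\psi$ and $\nabla\partial_{z^{i}}\partial_{z^{j}}\psi$ are bounded by $\K_{3}(1+|\delta^{-\frac12}z|^{\p_{3}})$.
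\end{enumerate}
We write $\A_{1}(\infty)$ when this holds for all $r$. This hypothesis is preserved, with the same constants, when $\delta$ is decreased or time is shifted.

Let $[U,V]=\nabla V\,U-\nabla U\,V$ and $\bar V_{0}=V_{0}-\frac12\sum_{i=1}^{N}\nabla V_{i}V_{i}$. For a vector field $V(x,t)$, set
\begin{align*}
V^{[j]}=[V_{j},V]\quad(1\leqslant j\leqslant N),\qquad V^{[0]}=\partial_{t}V+[\bar V_{0},V]+\frac12\sum_{i=1}^{N}[V_{i},[V_{i},V]].
\end{align*}
Iterating these operations defines $V^{[\alpha]}$ for every word $\alpha$ in the letters $0,\ldots,N$, with $V^{[\emptyset]}=V$. For $L\in\N$, let
\begin{align*}
\HV_{L}(x)=1\wedge\inf_{|\xi|=1}\sum_{i=1}^{N}\sum_{l=0}^{L}\sum_{\alpha\in\{0,\ldots,N\}^{l}}\langle\xi,V_{i}^{[\alpha]}(x,0)\rangle^{2}.
\end{align*}
\begin{enumerate}[leftmargin=5em]
\item[$\A_{2}(x,L)$.] $\HV_{L}(x)>0$.
\end{enumerate}

\noindent\textbf{Hypotheses on $Z^{\delta}$.} The next two conditions are assumed throughout the paper.
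\begin{enumerate}[leftmargin=5em]
\item[$\A_{3}$.] For every $p$, $\sup_{t}\E[|Z^{\delta}_{t}|^{p}]\leqslant\mathbf{M}_{p}<\infty$.
\item[$\A_{4}$.] There are $\varepsilon_{\ast},r_{\ast}>0$ such that the law of each $Z^{\delta}_{t}$ dominates $\varepsilon_{\ast}$ times the Lebesgue measure on some ball of radius $r_{\ast}$.
\end{enumerate}

\noindent\textbf{Constants.} All our bounds involve a quantity of the form
\begin{align*}
\CC=\frac{C(1+|x|^{c})\exp(CT)}{(\HV_{L}(x)T)^{\eta}},
\end{align*}
which may change from line to line. The exponent $\eta$ depends only on $d$, $L$ and, when they occur in the statement, on $q$ and $\theta$. The constants $c,C$ may also depend on $N$, $\p_{f}$, $p$, $\varepsilon_{\ast}$, $r_{\ast}$, on finitely many of the moment bounds in $\A_{3}$, and on $\K_{r},\p_{r}$. Here $r$ is the order assumed in $\A_{1}$, or some finite order under $\A_{1}(\infty)$. None of $\eta,c,C$ depends on $\delta$, $x$ or $T$.

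\subsection{The regularization property}

The following statements contain Theorem 2.1 and Corollary 2.1 of \cite{Rey}. There, $2L+4$ is replaced by $2L+5$, and a further hypothesis $\A^{\delta}_{5}$ requires $\delta$ to be small.

\begin{theorem}\label{th:reg}
Let $T\in\pi^{\delta,\ast}$, $\theta>0$, and let $f$ be a test function. Assume $\A_{2}(x,L)$.
\begin{enumerate}[label=\textbf{\Alph*.},leftmargin=*]
\item Let $\alpha,\beta\in\N^{d}$ with $|\alpha|+|\beta|\leqslant q$, and assume $\A_{1}(\max(q+3,2L+4))$. If $f$ is $|\beta|$ times differentiable and $\partial^{\beta}f$ has polynomial growth, then
\begin{align*}
|\partial^{\alpha}Q^{\delta,\theta}_{T}\partial^{\beta}f(x)|\leqslant\K_{f}\,\CC .
\end{align*}
\item Under $\A_{1}(2L+4)$,
\begin{align*}
|Q^{\delta}_{T}f(x)-Q^{\delta,\theta}_{T}f(x)|\leqslant\delta^{\theta}\,\K_{f}\,\CC .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dens}
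Let $T\in\pi^{\delta,\ast}$, $\theta>0$ and $|\alpha|+|\beta|\leqslant q$. Assume $\A_{1}(\max(q+d+3,2L+4))$ and $\A_{2}(x,L)$. Then $q^{\delta,\theta}_{T}\in\mathcal{C}^{q}(\R^{d}\times\R^{d})$ and, for all $p\geqslant0$ and $y\in\R^{d}$,
\begin{align*}
|\partial_{x}^{\alpha}\partial_{y}^{\beta}q^{\delta,\theta}_{T}(x,y)|\leqslant\frac{\CC}{1+|y-x|^{p}} .
\end{align*}
If also $\A_{1}(2)$ holds with $\p_{2}=0$, and $|Z^{\delta}_{t}|\leqslant z^{\infty}$ for all $t$, the right-hand side can be replaced by
\begin{align*}
\CC\exp\Big(-\frac{|y-x|^{2}}{c_{2}(T\vee\delta^{2\theta})}\Big).
\end{align*}
Here $C$ also depends on $z^{\infty}$, and $c_{2}$ depends only on $d$, $z^{\infty}$ and $\sup\sum_{i=1}^{N}|V_{i}|$.
\end{corollary}

\subsection{The invariance principle}

The next statement contains Theorem 2.2 of \cite{Rey}, where part B has the rate $\delta^{\frac12-\epsilon}$ for $\theta\geqslant\frac12$.

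\begin{theorem}\label{th:inv}
Let $T\in\pi^{\delta}$ with $T\geqslant2\delta$. Let $(m,\nu)=(\frac12,3)$. If all the moments $\E[Z^{\delta,i}_{t}Z^{\delta,j}_{t}Z^{\delta,l}_{t}]$ vanish, one may take instead $(m,\nu)=(1,4)$.
\begin{enumerate}[label=\textbf{\Alph*.},leftmargin=*]
\item Assume $\A_{1}(\max(\nu+3,2L+4))$ and $\A_{2}(x,L)$. For every test function $f$,
\begin{align*}
|P_{T}f(x)-Q^{\delta}_{T}f(x)|\leqslant\delta^{m}\,\K_{f}\,\CC .
\end{align*}
\item Assume $\A_{1}(\infty)$ and let $\mathcal{U}=\{\HV_{L}>0\}$. For $x\in\mathcal{U}$, $X_{T}$ has a density $p_{T}(x,\cdot)$, and $p_{T}\in\mathcal{C}^{\infty}(\mathcal{U}\times\R^{d})$. For $\theta>0$, $|\alpha|+|\beta|\leqslant q$, $p\geqslant0$ and $(x,y)\in\mathcal{U}\times\R^{d}$,
\begin{align*}
|\partial_{x}^{\alpha}\partial_{y}^{\beta}(p_{T}-q^{\delta,\theta}_{T})(x,y)|\leqslant(\delta^{m}+\delta^{2\theta})\frac{\CC}{1+|y-x|^{p}} .
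\end{align*}
\end{enumerate}
\end{theorem}

For $l\in\N$, we write $\delta_{l}=2^{-l}\delta$. We let $X^{\delta_{l}}$ be the scheme with the same $\psi$ and step $\delta_{l}$, whose innovation at time $t$ has the law of $Z^{\delta}_{\delta\lceil t/\delta\rceil}$.

\begin{remark}\label{rem:more}
\begin{enumerate}[leftmargin=*]
\item Higher weak orders transfer as in \cite[Remark 2.2]{Rey}. Let $m>0$ and assume $\A_{1}(\infty)$. Suppose that, for $g\in\Cpol{\infty}$, $l\in\N$ and $t\in\pi^{\delta_{l}}\cap[0,T)$,
\begin{align}\label{eq:weak}
|(Q^{\delta_{l}}_{t,t+\delta_{l}}-P_{t,t+\delta_{l}})g(u)|\leqslant C\delta_{l}^{m+1}(1+|u|^{c}),\qquad u\in\R^{d},
\end{align}
where $c,C$ do not depend on $l,t,u$, and depend on $g$ only through growth bounds on its derivatives. Then Theorem \ref{th:inv} holds with this $m$, with constants that also depend on $m$.
\item Let $V_{0},\ldots,V_{N}\in\Cpol{\infty}$ have bounded Jacobians. Corollary \ref{cor:dens} and Theorem \ref{th:inv}.B, applied to a Gaussian Euler scheme, give $|\partial_{x}^{\alpha}\partial_{y}^{\beta}p_{T}(x,y)|\leqslant\CC/(1+|y-x|^{p})$ on $\mathcal{U}\times\R^{d}$ for every $T>0$. This is the bound of \cite[Corollary 2.2]{Rey}.
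\end{enumerate}
\end{remark}

\section{A Gaussian approach to the smoothing properties}\label{sec:gauss}

\subsection{Chains with variable steps and their Gaussian calculus}\;

\noindent\textbf{Variable steps.} Let $\s=(s_{1},\ldots,s_{n})\in[0,\delta^{\frac12}]^{n}$. Let $Z_{1},\ldots,Z_{n}$ be independent, each with the law of one of the $Z^{\delta}_{t}$. We call \emph{$\delta$-chain} the process
\begin{align*}
X_{0}=x,\qquad X_{k}=\psi(X_{k-1},t_{k-1},s_{k}Z_{k},s_{k}^{2}),\qquad t_{k}=s_{1}^{2}+\cdots+s_{k}^{2}.
\end{align*}
The indices $k,l,n$ on $X$ always refer to a chain, and not to the diffusion. In statements about a chain, $T$ stands for $t_{n}$, assumed positive. Taylor's formula gives
\begin{align}\label{eq:dec}
\psi(x,t,sz,s^{2})=x+s\sum_{i=1}^{N}z^{i}V_{i}(x,t)+s^{2}R(x,t,s,z),
\end{align}
where
\begin{align*}
R(x,t,s,z)=\int_{0}^{1}\Big(\partial_{y}\psi(x,t,sz,\lambda s^{2})+(1-\lambda)\sum_{i,j}z^{i}z^{j}\partial_{z^{i}}\partial_{z^{j}}\psi(x,t,\lambda sz,0)\Big)\dd\lambda .
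\end{align*}
Under $\A_{1}(r)$ with $r\geqslant3$, and for $0\leqslant s\leqslant\delta^{\frac12}$, all derivatives of $V_{i}$ and $R$ of order $0$ to $r-2$ are bounded by $C(1+|x|+|z|)^{c}$. Moreover,
\begin{align}\label{eq:lip}
|\nabla V_{i}|\leqslant C,\qquad|\nabla R|\leqslant C(1+|z|)^{c}.
\end{align}
For fixed $n$, the derivatives of $X_{n}$ in $(x,\s)$ of order at most $r-2$ are thus bounded by a polynomial in $|x|,|Z_{1}|,\ldots,|Z_{n}|$. This justifies the differentiations under the expectation below.

\smallskip\noindent\textbf{Orders of magnitude.} For a random variable $U$ and a number $a\geqslant0$, we write
\begin{align*}
U=O(a)\qquad\text{if}\qquad\|U\|_{p}\leqslant a\,C_{p}(1+|x|^{c_{p}})\exp(C_{p}T)\quad\text{for every }p\in[1,\infty).
\end{align*}
The constants depend on $p$ and on the data listed in Section \ref{sec:main}. They are uniform in $\delta$, $x$, the chain, the time index, and the parameters $\rho,\xi,\epsilon$ introduced later. By H\"older's inequality, $O(a)O(b)=O(ab)$. Note also that $\HV_{L}(x)T\leqslant T=O(1)$.

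\smallskip\noindent\textbf{Gaussian representation.} A ball of radius $r_{\ast}$ contains an open cube of half-side $\ell=r_{\ast}/\sqrt N$. By $\A_{4}$, the law of $Z_{k}$ is a mixture of the uniform law on such a cube, with center $z_{k}$ and weight $\frac12\varepsilon_{\ast}(2\ell)^{N}$, and of another law. With $\Phi$ the standard normal distribution function, we may therefore assume that
\begin{align*}
Z_{k}^{i}=\chi_{k}\big(z_{k}^{i}+\ell(2\Phi(G_{k}^{i})-1)\big)+(1-\chi_{k})\zeta_{k}^{i}.
\end{align*}
Here $\chi_{k}$ is a Bernoulli variable whose mean is that weight, $G_{k}$ is standard Gaussian in $\R^{N}$, and $G$ and all the $\chi_{k},\zeta_{k},G_{k}$ are independent. Let $\F_{k}$ be generated by $(\chi_{j},\zeta_{j},G_{j})_{j\leqslant k}$.

\smallskip\noindent\textbf{Integration by parts.} Let $D$ be the gradient with respect to $\mathbf{G}=(G,G_{1},\ldots,G_{n})\in\mathcal{H}=\R^{d+nN}$. For fixed $(\chi,\zeta)$, the $Z_{k}$ and their derivatives are bounded, and all the functionals we differentiate are smooth in $\mathbf{G}$, with derivatives of polynomial growth. For $w=(w_{a})$ with values in $\mathcal{H}\otimes E$, where $E$ is a Euclidean space, set $D^{\ast}w=\sum_{a}(\mathbf{G}^{a}w_{a}-D_{a}w_{a})$. Gaussian integration by parts and direct differentiation give
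\begin{align*}
\E\langle DU,w\rangle=\E\langle U,D^{\ast}w\rangle,\qquad D_{b}D^{\ast}w=w_{b}+D^{\ast}(D_{b}w).
\end{align*}
Hence $\E|D^{\ast}w|^{2}=\E|w|^{2}+\sum_{a,b}\E\langle D_{b}w_{a},D_{a}w_{b}\rangle\leqslant\E|w|^{2}+\E|Dw|^{2}$. Using the second identity again, we obtain by induction on $j$ that
\begin{align}\label{eq:div}
\|D^{\ast}w\|_{j,2}\leqslant C_{j}\|w\|_{j+1,2},\qquad\text{where }\|w\|_{j,2}=\sum_{l=0}^{j}\|D^{l}w\|_{2}
\end{align}
and $C_{j}$ depends on $j$ only.

\subsection{Sobolev norms and covariance matrix}

The two estimates below are proved in Section \ref{sec:est}. We write $\partial^{\gamma}_{x,\s}$ for a partial derivative in the variables $(x,\s)$.

\begin{theorem}\label{th:sob}
Assume $\A_{1}(r)$ with $r\geqslant3$. If $j+|\gamma|\leqslant r-2$, every $\delta$-chain satisfies
\begin{align*}
D^{j}\partial^{\gamma}_{x,\s}X_{k}=O(1).
\end{align*}
\end{theorem}

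Let $\sigma_{k}=(\langle DX_{k}^{i},DX_{k}^{j}\rangle)_{i,j}$ be the Malliavin covariance matrix of $X_{k}$, and let $\sigma=\sigma_{n}$. It is singular with positive probability, but a small shift makes it non-degenerate.

\begin{theorem}\label{th:cov}
Assume $\A_{1}(2L+4)$ and $\A_{2}(x,L)$, and let $\theta>0$. Every $\delta$-chain satisfies
\begin{align*}
\det(\sigma+\delta^{2\theta}I)^{-1}=O\big((\HV_{L}(x)T)^{-\eta_{0}}\big),\qquad\eta_{0}=6d\,12^{L}\max(1,8\theta).
\end{align*}
\end{theorem}

\subsection{Regularization for chains with variable steps}

\begin{theorem}\label{th:chain}
Consider a $\delta$-chain, let $\theta>0$ and assume $\A_{2}(x,L)$.
\begin{enumerate}[label=\textbf{\Alph*.},leftmargin=*]
\item Let $\rho\in[\delta^{\theta},1]$, $F=X_{n}+\rho G$ and $|\gamma|+|\beta|\leqslant q$. Under $\A_{1}(\max(q+3,2L+4))$, there is a random variable $H$ with $\|H\|_{2}\leqslant\CC$ such that, for all $f\in\CK$,
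\begin{align*}
\partial^{\gamma}_{x,\s}\E[\partial^{\beta}f(F)]=\E[f(F)H].
\end{align*}
In particular, this quantity is bounded by $\K_{f}\,\CC$.
\item Under $\A_{1}(2L+4)$, every test function satisfies $|\E[f(X_{n}+\delta^{\theta}G)-f(X_{n})]|\leqslant\delta^{\theta}\K_{f}\,\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\W_{j}$ be the class of functionals $U$ such that $U,DU,\ldots,D^{j}U$ are $O((\HV_{L}(x)T)^{-\eta})$ for some $\eta=\eta(d,L,q,\theta)$. By the Leibniz rule, it is stable under sums, tensor products and scalar products.

\textbf{A.} If $\beta$ and $\gamma$ vanish, take $H=1$. Otherwise, Theorem \ref{th:sob} gives $DF\in\W_{q}$. The covariance matrix of $F$ is $\Sigma=\sigma+\rho^{2}I$, so $1/\det\Sigma\in\W_{q}$ by Theorem \ref{th:cov} and the chain rule. Hence $u_{i}=\sum_{j}(\Sigma^{-1})_{ij}DF^{j}$ belongs to $\W_{q}$, and $\partial_{i}f(F)=\langle u_{i},D(f(F))\rangle$. Applying the operators $\langle u_{i},D\,\cdot\rangle$ repeatedly, we get for $1\leqslant|\beta'|\leqslant q$
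\begin{align*}
\partial^{\beta'}f(F)=\sum_{j=1}^{|\beta'|}\langle w_{j},D^{j}(f(F))\rangle,\qquad w_{j}\in\W_{q-|\beta'|+j}\subset\W_{j},
\end{align*}
with $w_{j}$ not depending on $f$. Indeed, one application replaces $w_{j}$ by $u_{i}\otimes w_{j-1}+\langle u_{i},Dw_{j}\rangle$.

By the chain rule, $\partial^{\gamma}_{x,\s}(\partial^{\beta}f(F))$ is a sum of terms $U\,\partial^{\beta'}f(F)$. Here $U$ is a product of $l=|\beta'|-|\beta|\leqslant|\gamma|$ derivatives of $F$ in $(x,\s)$, each of order at most $|\gamma|-l+1$. By Theorem \ref{th:sob}, $U\in\W_{q-|\gamma|+l}\subset\W_{|\beta'|}$. We take for $H$ the sum of all the $(D^{\ast})^{j}(Uw_{j})$, and (\ref{eq:div}) bounds $\|H\|_{2}$. The last assertion holds because $f(F)=O(\K_{f})$.

\textbf{B.} Take $f\in\CK$, $q=1$ and $\rho=\delta^{\theta}$, and set $F_{\lambda}=X_{n}+\lambda\rho G$. With $\operatorname{adj}\sigma$ the adjugate matrix, let
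\begin{align*}
\Theta=\frac{\det\sigma}{\det\Sigma},\qquad w=\frac{1}{\det\Sigma}\sum_{i,j}G^{i}(\operatorname{adj}\sigma)_{ij}DX_{n}^{j}\in\W_{1}.
\end{align*}
Since $DX_{n}$ is orthogonal to $DG$, we have $\langle w,D(f(F_{\lambda}))\rangle=\Theta\sum_{i}G^{i}\partial_{i}f(F_{\lambda})$. Therefore
\begin{align*}
\E[f(F_{1})-f(F_{0})]=\rho\int_{0}^{1}\E[f(F_{\lambda})D^{\ast}w]\dd\lambda+\E[(1-\Theta)(f(F_{1})-f(F_{0}))].
\end{align*}
The first term is at most $\rho\K_{f}\,\CC$ by (\ref{eq:div}). So is the second, because $\Theta=\det(I-\rho^{2}\Sigma^{-1})$ gives $0\leqslant1-\Theta\leqslant\rho^{2}\operatorname{Tr}\Sigma^{-1}$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{th:reg}]
The scheme (\ref{eq:scheme}) is the $\delta$-chain with all $s_{k}=\delta^{\frac12}$, so part B is Theorem \ref{th:chain}.B.

Let $F=X^{\delta}_{T}+\delta^{\theta}G$ and let $g$ be the density of $\delta^{\theta}G$. Then $q^{\delta,\theta}_{T}(x,y)=\E[g(y-X^{\delta}_{T})]$. By Theorem \ref{th:sob}, its derivatives of order at most $q$ in $x$, and of any order in $y$, are continuous and decrease rapidly in $y$, locally uniformly in $x$. Theorem \ref{th:chain}.A reads
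\begin{align}\label{eq:rep}
(-1)^{|\beta|}\int f(y)\,\partial_{x}^{\alpha}\partial_{y}^{\beta}q^{\delta,\theta}_{T}(x,y)\dd y=\E[f(F)H],\qquad f\in\CK .
\end{align}
This is an equality between two measures with moments of all orders, so it holds for every test function. For $f$ as in part A, the derivative $\partial^{\beta}f$ is locally bounded, so it is also the derivative in the sense of distributions. The left-hand side is then $\partial^{\alpha}Q^{\delta,\theta}_{T}\partial^{\beta}f(x)$, and the Cauchy-Schwarz inequality concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dens}]
Let $\mathcal{O}$ be an orthant with vertex $y$ that points away from $x$ in each coordinate, so that $|u-x|\geqslant|y-x|$ for $u\in\mathcal{O}$. Apply (\ref{eq:rep}) to $f=\mathbf{1}_{\mathcal{O}}$, with $\beta+(1,\ldots,1)$ in place of $\beta$. This gives
\begin{align*}
|\partial_{x}^{\alpha}\partial_{y}^{\beta}q^{\delta,\theta}_{T}(x,y)|=|\E[\mathbf{1}_{\mathcal{O}}(F)H]|\leqslant\CC\,\Pb(|F-x|\geqslant|y-x|)^{\frac12},
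\end{align*}
and Markov's inequality yields the first bound.

Under the additional assumptions, (\ref{eq:dec}) writes $F-x$ as the sum of $\delta^{\theta}G$, of a term bounded by $CT$, and of $T/\delta$ martingale differences bounded by $b=\delta^{\frac12}z^{\infty}\sup\sum_{i}|V_{i}|$. By the Azuma-Hoeffding inequality, a coordinate of this martingale exceeds $a$ in absolute value with probability at most $2\exp(-\delta a^{2}/(2Tb^{2}))$. The Gaussian tail and the inequality $\mathbf{1}_{a\leqslant CT}\leqslant\exp(C^{2}T-a^{2}/T)$ handle the two other terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inv}]
Let $f\in\CK$ and $x\in\mathcal{U}$.

\step{1} \emph{One step against two half-steps.} Let $|\alpha|+|\beta|\leqslant q$ and assume $\A_{1}(\max(q+\nu+3,2L+4))$. We show that
\begin{align}\label{eq:half}
\big|\partial_{x}^{\alpha}\E[\partial^{\beta}f(X^{\delta}_{T}+\delta^{\theta}G)-\partial^{\beta}f(X^{\delta/2}_{T}+\delta^{\theta}G)]\big|\leqslant\delta^{m}\K_{f}\,\CC .
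\end{align}
Fix $t\in\pi^{\delta}\cap[0,T)$ and $a,b\geqslant0$ with $a^{2}+b^{2}\leqslant\delta$. Consider the $\delta$-chain made of the following steps, in this order:
\begin{itemize}
\item the first $t/\delta$ steps of $X^{\delta}$;
\item two steps with parameters $a$ and $b$, driven by independent copies $Z,Z'$ of $Z^{\delta}_{t+\delta}$;
\item steps with parameter $(\delta/2)^{\frac12}$, driven by the innovations of $X^{\delta/2}$ on $(t+\delta,T]$.
\end{itemize}
Its final time $T-\delta+a^{2}+b^{2}$ lies in $[T/2,T]$. Set
\begin{align*}
h(a,b)=\E[\partial^{\beta}f(X_{n}+\delta^{\theta}G)],\qquad\varphi_{t}(s)=h(s,0)-h(s/\sqrt2,s/\sqrt2).
\end{align*}
A step with parameter $0$ does nothing. Hence $h(s,0)=h(0,s)$, and the expectation in (\ref{eq:half}) is the telescoping sum $\sum_{t}\varphi_{t}(\delta^{\frac12})$.

The random variable defining $h$ has the form $\Psi(aZ,a^{2})$, where $\Psi$ is a smooth random function independent of $Z$. Its derivative at $a=0$ is linear in $Z$, so $\partial_{a}h(0,b)=0$. Likewise $\partial_{b}h(a,0)=0$. The Taylor expansion of $h$ at the origin thus contains none of the monomials $a,b,ab,a^{2}b,ab^{2}$. The third derivative at $a=0$ is an odd polynomial in $Z$ of degree at most three. So $a^{3}$, and likewise $b^{3}$, is absent when the third moments vanish. Since $h(s,0)=h(0,s)$, the Taylor polynomial of degree $\nu-1$ is in both cases a function of $a^{2}+b^{2}$. Consequently
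\begin{align}\label{eq:flat}
\varphi_{t}^{(j)}(0)=0\quad\text{for all }j<\nu\text{ and all starting points}.
\end{align}
By Taylor's formula and Theorem \ref{th:chain}.A,
\begin{align*}
|\partial_{x}^{\alpha}\varphi_{t}(\delta^{\frac12})|\leqslant\delta^{\frac{\nu}{2}}\sup_{0\leqslant s\leqslant\delta^{1/2}}|\partial_{x}^{\alpha}\varphi_{t}^{(\nu)}(s)|\leqslant\delta^{m+1}\K_{f}\,\CC .
\end{align*}
Summing the $T/\delta$ terms gives (\ref{eq:half}).

\step{2} \emph{The limit.} We recall the usual argument showing that $Q^{\delta_{l}}_{T}f(x)\to P_{T}f(x)$. The coefficients of (\ref{eq:sde}) are Lipschitz in space and belong to $\Cpol{1}$, so the standard moment bounds hold for the diffusion. Let $\mathcal{A}_{t}$ be its generator and let $g\in\Cpol{3}$. By It\^o's formula and by (\ref{eq:dec}), both $P_{t,t+\delta_{l}}g(u)$ and $Q^{\delta_{l}}_{t,t+\delta_{l}}g(u)$ differ from $(g+\delta_{l}\mathcal{A}_{t}g)(u)$ by at most $C\delta_{l}^{3/2}(1+|u|^{c})$. By Theorem \ref{th:sob}, the functions $Q^{\delta_{l}}_{t,T}f$ belong to $\Cpol{3}$ uniformly in $l$ and $t$. Hence
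\begin{align*}
(P_{T}-Q^{\delta_{l}}_{T})f(x)=\sum_{t\in\pi^{\delta_{l}},\,t<T}P_{0,t}(P_{t,t+\delta_{l}}-Q^{\delta_{l}}_{t,t+\delta_{l}})Q^{\delta_{l}}_{t+\delta_{l},T}f(x)\longrightarrow0 .
\end{align*}

\step{3} \emph{Part A.} Take $\theta=m$ and $q=0$. Both $X^{\delta}$ and $X^{\delta/2}$ are $\delta$-chains, so Theorem \ref{th:chain}.B removes the Gaussian terms from (\ref{eq:half}). Thus $|Q^{\delta}_{T}f(x)-Q^{\delta/2}_{T}f(x)|\leqslant\delta^{m}\K_{f}\,\CC$. The same holds with $\delta_{l}$ in place of $\delta$. We sum over $l$ and use Step 2.

\step{4} \emph{Part B.} For $g\in\CK$, the heat equation gives
\begin{align*}
\partial_{\rho}\E[g(X^{\delta/2}_{T}+\rho G)]=\rho\sum_{i}\E[\partial_{i}^{2}g(X^{\delta/2}_{T}+\rho G)].
\end{align*}
Take $g=\partial^{\beta}f$, integrate over $\rho\in[(\delta/2)^{\theta},\delta^{\theta}]$, and apply Theorem \ref{th:chain}.A with $\delta/2$ in place of $\delta$. Together with (\ref{eq:half}), this yields, for $f\in\CK$ and hence for all test functions,
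\begin{align*}
\Big|\int f(u)\,\partial_{x}^{\alpha}\partial_{u}^{\beta}(q^{\delta,\theta}_{T}-q^{\delta/2,\theta}_{T})(x,u)\dd u\Big|\leqslant(\delta^{m}+\delta^{2\theta})\K_{f}\,\CC .
\end{align*}
As before, take $f=\mathbf{1}_{\mathcal{O}}$ and replace $\beta$ by $\beta+(1,\ldots,1)$. We may choose $\p_{f}=p$ and $\K_{f}=C(1+|x|^{p})/(1+|y-x|^{p})$. With $\delta_{l}$ in place of $\delta$, we get
\begin{align*}
|\partial_{x}^{\alpha}\partial_{y}^{\beta}(q^{\delta_{l},\theta}_{T}-q^{\delta_{l+1},\theta}_{T})(x,y)|\leqslant(\delta_{l}^{m}+\delta_{l}^{2\theta})\frac{\CC}{1+|y-x|^{p}} .
\end{align*}
Since $\HV_{L}$ is continuous, $\mathcal{U}$ is open and $q^{\delta_{l},\theta}_{T}$ converges with all its derivatives, locally uniformly on $\mathcal{U}\times\R^{d}$. By Step 2, the limit is the density of $X_{T}$. Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:more}(1)]
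Take $\nu=\lceil2m\rceil+2$. Only (\ref{eq:flat}) needs a new argument. For $s^{2}=\delta_{l}$,
\begin{align*}
\varphi_{t}(s)=Q^{\delta}_{0,t}(Q^{\delta_{l}}_{t,t+\delta_{l}}-Q^{\delta_{l+1}}_{t,t+\delta_{l}})g_{s}(x),
\end{align*}
where $g_{s}\in\Cpol{\infty}$ uniformly in $s$, by Theorem \ref{th:sob}. Compare both operators with $P_{t,t+\delta_{l}}$ by (\ref{eq:weak}), writing $Q'Q''-P'P''=(Q'-P')Q''+P'(Q''-P'')$ for the two half-steps. This shows that $s^{-2m-2}\varphi_{t}(s)$ is bounded along a sequence tending to $0$. Since $\nu-1<2m+2$, (\ref{eq:flat}) follows.
\end{proof}

\section{Estimates on the derivatives and on the covariance matrix}\label{sec:est}

We use Burkholder's inequality \cite{Bu} in the following form. If $d_{k}$ are $\R^{d}$-valued martingale differences and $p\geqslant2$, then
\begin{align}\label{eq:burk}
\Big\|\max_{l}\Big|\sum_{k\leqslant l}d_{k}\Big|\Big\|_{p}\leqslant C_{p}\Big\|\Big(\sum_{k}|d_{k}|^{2}\Big)^{\frac12}\Big\|_{p}\leqslant C_{p}\Big(\sum_{k}\|d_{k}\|_{p}^{2}\Big)^{\frac12}.
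\end{align}
Recall that $\sum_{k}s_{k}^{2}=T$ and $s_{k}\leqslant\delta^{\frac12}$. Terms that are $O(s_{k}^{2})$ therefore have a sum which is $O(1)$, and so do martingale differences that are $O(s_{k})$. Similarly, if $b_{k}=O(1)$ is adapted, then
\begin{align}\label{eq:lln}
\max_{l}\Big|\sum_{k\leqslant l}s_{k}^{2}\big(b_{k}-\E[b_{k}|\F_{k-1}]\big)\Big|=O(\delta^{\frac12}).
\end{align}

\subsection{Proof of Theorem \ref{th:sob}}

\begin{lemma}\label{lem:lin}
Let $B_{k}$ be adapted matrices with $|\E[B_{k}|\F_{k-1}]|\leqslant Cs_{k}^{2}$ and $\E[|B_{k}|^{p}|\F_{k-1}]\leqslant C_{p}s_{k}^{p}$ for all $p$. Let $U$ be adapted and satisfy $U_{l}=S_{l}+\sum_{k\leqslant l}B_{k}U_{k-1}$ with $S_{l}=O(1)$. Then $U_{l}=O(1)$.
\end{lemma}

\begin{proof}
Let $p\geqslant2$, $\lambda\geqslant1$ and $M=\max_{l}e^{-\lambda t_{l}}\|U_{l}\|_{p}$, which is finite. By (\ref{eq:burk}),
\begin{align*}
\|U_{l}\|_{p}\leqslant\|S_{l}\|_{p}+C\sum_{k\leqslant l}s_{k}^{2}\|U_{k-1}\|_{p}+C\Big(\sum_{k\leqslant l}s_{k}^{2}\|U_{k-1}\|_{p}^{2}\Big)^{\frac12}\leqslant\|S_{l}\|_{p}+2C\lambda^{-\frac12}e^{\lambda t_{l}}M .
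\end{align*}
Choosing $\lambda=1\vee16C^{2}$ gives $M\leqslant2\max_{l}\|S_{l}\|_{p}$.
\end{proof}

Let $B_{k}(u)=\nabla\psi(u,t_{k-1},s_{k}Z_{k},s_{k}^{2})-I$. By (\ref{eq:dec}) and (\ref{eq:lip}), these matrices satisfy the hypothesis of Lemma \ref{lem:lin}, uniformly over $\F_{k-1}$-measurable $u$. From now on, $B_{k}=B_{k}(X_{k-1})$.

\begin{proof}[Proof of Theorem \ref{th:sob}]
\textbf{Step 1.} We reduce $D^{j}$ to an ordinary partial derivative. Let $\omega^{1},\ldots,\omega^{j}\in\mathcal{H}$ have independent symmetric $\pm1$ entries, independent of everything else. Add to $\F_{k}$ the entries corresponding to $G_{1},\ldots,G_{k}$. Replace $\mathbf{G}$ by $\mathbf{G}+v_{1}\omega^{1}+\cdots+v_{j}\omega^{j}$. At $v=0$, a functional $U$ satisfies
\begin{align*}
\partial_{v_{1}}\cdots\partial_{v_{j}}U=\langle D^{j}U,\omega^{1}\otimes\cdots\otimes\omega^{j}\rangle .
\end{align*}
The mean square of this quantity over $\omega$ is $|D^{j}U|^{2}$. Hence $\|D^{j}U\|_{p}\leqslant\|\partial_{v_{1}}\cdots\partial_{v_{j}}U\|_{p}$ for $p\geqslant2$.

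It is thus enough to prove that $\partial X_{k}=O(1)$ at $v=0$, for every partial derivative $\partial$ in $(x,\s,v)$ of total order at most $r-2$ and of order at most one in each $v_{a}$. Such a derivative of $Z_{k}^{i}$, of order $l\geqslant1$ in $v$ alone, is $2\ell\chi_{k}\Phi^{(l)}(G_{k}^{i})$ times a product of $l$ independent signs. Like $Z_{k}^{i}$ itself, it is $O(1)$, centered and independent of $\F_{k-1}$.

\step{2} We argue by induction on the order of $\partial$. At order zero,
\begin{align*}
X_{k}-X_{k-1}=\psi(0,t_{k-1},s_{k}Z_{k},s_{k}^{2})+\Big(\int_{0}^{1}B_{k}(\lambda X_{k-1})\dd\lambda\Big)X_{k-1}.
\end{align*}
By (\ref{eq:dec}), the first term is a martingale difference which is $O(s_{k})$, plus $O(s_{k}^{2})$. So Lemma \ref{lem:lin} applies.

At positive order, differentiating (\ref{eq:dec}) gives $\partial X_{k}-\partial X_{k-1}=B_{k}\partial X_{k-1}+e_{k}$. The term $e_{k}$ is a polynomial in $s_{k}$, in derivatives of $Z_{k}$, $t_{k-1}$, $V_{i}$ and $R$, and in derivatives of $X_{k-1}$ of lower order. The derivatives of $t_{k-1}$ of positive order are bounded by $2$, so $e_{k}=O(1)$ by the induction hypothesis. For all but at most $r$ values of $k$, the derivative $\partial$ does not involve $s_{k}$. For those $k$, we have $e_{k}=s_{k}m_{k}+O(s_{k}^{2})$, where $m_{k}$ is a linear combination of the $Z_{k}^{i}$ and their $v$-derivatives, with $\F_{k-1}$-measurable coefficients that are $O(1)$. By Step 1, $m_{k}$ is a martingale difference. Hence $\partial X_{0}+\sum_{k\leqslant l}e_{k}=O(1)$, and Lemma \ref{lem:lin} concludes.
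\end{proof}

\subsection{Proof of Theorem \ref{th:cov}}

\subsubsection{Preliminaries}\;

\noindent\textbf{An approximate inverse flow.} Set $\Lambda_{0}=I$ and $\Lambda_{k}=\Lambda_{k-1}(I-B_{k}+B_{k}^{2})$. Lemma \ref{lem:lin}, applied to the rows of $\Lambda_{k}$ and the matrices $(B_{k}^{2}-B_{k})\tr$, gives $\Lambda_{k}=O(1)$. Since $B_{k}=O(s_{k})$,
\begin{align}\label{eq:inv}
\Lambda_{k}=\Lambda_{k-1}+O(s_{k}),\qquad\Lambda_{k}(I+B_{k})=\Lambda_{k-1}(I+B_{k}^{3})=\Lambda_{k-1}+O(s_{k}^{3}).
\end{align}

\noindent\textbf{It\^o sequences.} We call a real adapted process $Y$ an \emph{It\^o sequence} if $Y_{0}=O(1)$ and
\begin{align*}
\Delta Y_{k}:=Y_{k}-Y_{k-1}=s_{k}m_{k}+s_{k}^{2}a_{k},
\end{align*}
where $m_{k},a_{k}$ are adapted and $O(1)$, and $\E[m_{k}|\F_{k-1}]=0$. Then $\max_{k}|Y_{k}|=O(1)$ by (\ref{eq:burk}). We say that $Y$ has \emph{coefficients} $Y^{(0)},\ldots,Y^{(N)}$ if these are adapted processes with
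\begin{align*}
m_{k}=\sum_{j=1}^{N}Z_{k}^{j}Y^{(j)}_{k-1},\qquad\E[a_{k}|\F_{k-1}]=Y^{(0)}_{k-1}+O(s_{k}).
\end{align*}
Fix a unit vector $\xi\in\R^{d}$. For a vector field $V$, set $Y^{V}_{k}=\langle\xi,\Lambda_{k}V(X_{k},t_{k})\rangle$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}[Lie expansion]\label{lem:lie}
Assume $\A_{1}(4)$ and let $V\in\Cpol{3}$. Then $Y^{V}$ is an It\^o sequence with coefficients $Y^{V^{[0]}},\ldots,Y^{V^{[N]}}$.
\end{lemma}

\begin{lemma}[Stopped moment estimate]\label{lem:norris}
Let $\epsilon\in[\delta^{\frac12},1]$ and let $\tau\leqslant n$ be a stopping time. For a process $U$, write
\begin{align*}
\mathcal{I}(U)=\sum_{k\leqslant\tau}s_{k}^{2}U_{k-1}^{2},\qquad U^{\ast}=\max_{k\leqslant\tau}|U_{k}| .
\end{align*}
If $Y$ is an It\^o sequence with $\mathcal{I}(Y)=O(\epsilon)$, then $(Y-Y_{0})^{\ast}=O(\epsilon^{\frac1{12}})$. If moreover $Y$ has coefficients which are It\^o sequences, then $\mathcal{I}(Y^{(j)})=O(\epsilon^{\frac1{12}})$ for $0\leqslant j\leqslant N$. The constants depend only on those in the hypotheses.
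\end{lemma}

\subsubsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{th:cov}]
Write $\HV=\HV_{L}(x)$.

\step{1} \emph{The reduced covariance.} The derivative of $Z_{k}^{i}$ in $G_{k}^{i}$ is $\dot Z_{k}^{i}=2\ell\chi_{k}\Phi'(G_{k}^{i})$. It is bounded and independent of $\F_{k-1}$, and $c_{\ast}=\E[(\dot Z_{k}^{i})^{2}]>0$ depends only on $N,\varepsilon_{\ast},r_{\ast}$. By the chain rule, $\sigma_{0}=0$ and
\begin{align*}
\sigma_{k}=(I+B_{k})\sigma_{k-1}(I+B_{k})\tr+s_{k}^{2}\sum_{i=1}^{N}(\dot Z_{k}^{i})^{2}\,g_{k,i}\,g_{k,i}\tr,
\end{align*}
where $g_{k,i}=\partial_{z^{i}}\psi(X_{k-1},t_{k-1},s_{k}Z_{k},s_{k}^{2})=V_{i}(X_{k-1},t_{k-1})+O(s_{k})$. We have $\sigma_{k}=O(1)$ by Theorem \ref{th:sob}. By (\ref{eq:inv}), the $k$-th increment of $\langle\xi,\Lambda_{k}\sigma_{k}\Lambda_{k}\tr\xi\rangle$ is therefore $s_{k}^{2}\sum_{i}(\dot Z_{k}^{i}Y^{V_{i}}_{k-1})^{2}+O(s_{k}^{3})$. Summing and using (\ref{eq:lln}), we find
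\begin{align}\label{eq:red}
\langle\xi,\Lambda_{n}\sigma\Lambda_{n}\tr\xi\rangle=\Gamma_{n}+O(\delta^{\frac12}),\qquad\Gamma_{l}=c_{\ast}\sum_{k\leqslant l}s_{k}^{2}\sum_{i=1}^{N}(Y^{V_{i}}_{k-1})^{2}.
\end{align}

\step{2} \emph{The brackets.} Let $\epsilon\in[\delta^{\frac12},1]$ and $\tau=\max\{l\leqslant n:\Gamma_{l}\leqslant2\epsilon\}$. This is a stopping time, because $\Gamma$ is nondecreasing and $\Gamma_{l+1}$ is $\F_{l}$-measurable. By construction, $\mathcal{I}(Y^{V_{i}})\leqslant2\epsilon/c_{\ast}$ for $1\leqslant i\leqslant N$.

Under $\A_{1}(2L+4)$, the fields $V_{1},\ldots,V_{N}$ belong to $\Cpol{2L+3}$ and $\bar V_{0}$ to $\Cpol{2L+2}$. Each operation $V\mapsto V^{[j]}$ costs at most two derivatives. So all the fields $V=V_{i}^{[\alpha]}$ in the definition of $\HV$ belong to $\Cpol{3}$. By induction on the length of $\alpha$, Lemmas \ref{lem:lie} and \ref{lem:norris} show that they satisfy
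\begin{align*}
\mathcal{I}(Y^{V})=O(\epsilon^{12^{-L}}),\qquad(Y^{V}-Y^{V}_{0})^{\ast}=O(\epsilon^{12^{-L-1}}).
\end{align*}
Set $\kappa=12^{-L}/6$. Since $Y_{0}^{V}=\langle\xi,V(x,0)\rangle$, we deduce that
\begin{align*}
t_{\tau}\langle\xi,V(x,0)\rangle^{2}\leqslant2\,\mathcal{I}(Y^{V})+2T\big((Y^{V}-Y^{V}_{0})^{\ast}\big)^{2}=O(\epsilon^{\kappa}).
\end{align*}
Summing over these fields gives $\HV t_{\tau}=O(\epsilon^{\kappa})$. On $\{\Gamma_{n}\leqslant2\epsilon\}$ we have $t_{\tau}=T$. By Markov's inequality, for every $p$,
\begin{align}\label{eq:small}
\Pb(\Gamma_{n}\leqslant2\epsilon)=O\big((\epsilon^{\kappa}/(\HV T))^{p}\big).
\end{align}

\step{3} \emph{Negative moments in one direction.} Let $M=\Lambda_{n}\sigma\Lambda_{n}\tr+\delta^{2\theta}I$ and $b=\max(1,8\theta)$. We claim that, for every $p$ and uniformly in $u>0$,
\begin{align}\label{eq:tail}
\Pb(\langle\xi,M\xi\rangle\leqslant u)=O\big((u^{\kappa/b}/(\HV T))^{p}\big).
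\end{align}
The event is empty if $u<\delta^{2\theta}$. The bound is trivial if $u>1$, since $\HV T=O(1)$. Otherwise, $\epsilon=u^{1/b}$ satisfies $u\leqslant\epsilon$ and $\delta^{\frac14}\leqslant\epsilon\leqslant1$. On the event, either $\Gamma_{n}\leqslant2\epsilon$, or the error in (\ref{eq:red}) exceeds $\epsilon$ in absolute value. The first case is covered by (\ref{eq:small}). The second has probability $O((\delta^{\frac12}/\epsilon)^{p})=O(\epsilon^{p})$. This proves (\ref{eq:tail}). Integrating this tail bound, we obtain $\langle\xi,M\xi\rangle^{-1}=O((\HV T)^{-b/\kappa})$, uniformly in $\xi$.

\step{4} \emph{The determinant.} Computing the volume of $\{y:\langle y,My\rangle\leqslant1\}$ in polar coordinates gives
\begin{align*}
(\det M)^{-\frac12}=\int_{|\xi|=1}\langle\xi,M\xi\rangle^{-\frac d2}\dd\xi,
\end{align*}
with the uniform probability on the sphere. By Minkowski's inequality, $(\det M)^{-1}=O((\HV T)^{-db/\kappa})$. Finally,
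\begin{align*}
\det M=\det(\sigma^{\frac12}\Lambda_{n}\tr\Lambda_{n}\sigma^{\frac12}+\delta^{2\theta}I)\leqslant(1+|\Lambda_{n}|^{2})^{d}\det(\sigma+\delta^{2\theta}I).
\end{align*}
Since $\Lambda_{n}=O(1)$ and $db/\kappa=\eta_{0}$, the theorem follows.
\end{proof}

\appendix
\section{Proof of the two lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:lie}}

\begin{proof}
Fix $t$ and $z$, and consider the vector fields $u=\sum_{i}z^{i}V_{i}$ and $w=R(\cdot,t,0,z)$. Evaluate $\psi$ and $B=\nabla\psi-I$ at $(x,t,sz,s^{2})$, with $0\leqslant s\leqslant\delta^{\frac12}$. Write $\simeq$ for equality up to a term bounded by $Cs^{3}(1+|x|+|z|)^{c}$. By (\ref{eq:dec}) and $\A_{1}(4)$, we have $\psi\simeq x+su+s^{2}w$ and $B\simeq s\nabla u+s^{2}\nabla w$. Hence
\begin{align*}
I-B+B^{2}&\simeq I-s\nabla u+s^{2}\big((\nabla u)^{2}-\nabla w\big),\\
V(\psi,t+s^{2})&\simeq V+s\nabla V\,u+s^{2}\big(\partial_{t}V+\nabla V\,w+\tfrac12\nabla^{2}V(u,u)\big).
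\end{align*}
Expanding the brackets shows that
\begin{align*}
[u,[u,V]]-[\nabla u\,u,V]=\nabla^{2}V(u,u)-2\nabla u\nabla V\,u+2(\nabla u)^{2}V .
\end{align*}
The product of the two expansions is therefore
\begin{align*}
(I-B+B^{2})V(\psi,t+s^{2})\simeq V+s[u,V]+s^{2}\big(\partial_{t}V+[w-\tfrac12\nabla u\,u,V]+\tfrac12[u,[u,V]]\big).
\end{align*}
The coefficient of $s$ is $\sum_{j}z^{j}V^{[j]}$. When $z$ is centered with identity covariance, the mean of $w$ is $V_{0}$, so the mean of the coefficient of $s^{2}$ is $V^{[0]}$. It remains to take $(x,t,s,z)=(X_{k-1},t_{k-1},s_{k},Z_{k})$ and to multiply on the left by $\xi\tr\Lambda_{k-1}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:norris}}

\begin{proof}
Since $\{k\leqslant\tau\}\in\F_{k-1}$, we may apply (\ref{eq:burk}) to sums stopped at $\tau$. For any $b_{k}=O(1)$, the Cauchy-Schwarz inequality gives
\begin{align}\label{eq:cs}
\sum_{k\leqslant\tau}s_{k}^{2}|Y_{k-1}b_{k}|\leqslant\mathcal{I}(Y)^{\frac12}\Big(\sum_{k}s_{k}^{2}b_{k}^{2}\Big)^{\frac12}=O(\epsilon^{\frac12}).
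\end{align}
This bounds both the drift of $\sum Y_{k-1}\Delta Y_{k}$ and the sum of the squared increments of its martingale part. The same holds for $\sum Y_{k-1}^{2}\Delta Y_{k}$. By (\ref{eq:burk}),
\begin{align}\label{eq:int}
\max_{l\leqslant\tau}\Big|\sum_{k\leqslant l}Y_{k-1}\Delta Y_{k}\Big|+\max_{l\leqslant\tau}\Big|\sum_{k\leqslant l}Y_{k-1}^{2}\Delta Y_{k}\Big|=O(\epsilon^{\frac14}).
\end{align}

\step{1} \emph{The cube.} We have
\begin{align*}
Y_{l}^{3}-Y_{0}^{3}=3\sum_{k\leqslant l}Y_{k-1}^{2}\Delta Y_{k}+3\sum_{k\leqslant l}Y_{k-1}(\Delta Y_{k})^{2}+\sum_{k\leqslant l}(\Delta Y_{k})^{3},
\end{align*}
with $\Delta Y_{k}=O(s_{k})$. By (\ref{eq:int}) and (\ref{eq:cs}), the maxima over $l\leqslant\tau$ of the three sums are $O(\epsilon^{\frac14})$, $O(\epsilon^{\frac12})$ and $O(\delta^{\frac12})$. So $(Y^{3}-Y_{0}^{3})^{\ast}=O(\epsilon^{\frac14})$. Real numbers satisfy $|y-y'|^{3}\leqslant4|y^{3}-y'^{3}|$ and $|y^{2}-y'^{2}|\leqslant|y^{3}-y'^{3}|^{\frac23}$. Hence
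\begin{align}\label{eq:osc}
(Y-Y_{0})^{\ast}=O(\epsilon^{\frac1{12}}),\qquad Y_{\tau}^{2}-Y_{0}^{2}=O(\epsilon^{\frac16}),
\end{align}
which contains the first assertion.

\step{2} \emph{The square.} By (\ref{eq:int}) and (\ref{eq:osc}),
\begin{align*}
\sum_{k\leqslant\tau}(\Delta Y_{k})^{2}=Y_{\tau}^{2}-Y_{0}^{2}-2\sum_{k\leqslant\tau}Y_{k-1}\Delta Y_{k}=O(\epsilon^{\frac16}).
\end{align*}
Since $\sum_{k}s_{k}^{4}a_{k}^{2}=O(\delta)$, it follows that
\begin{align}\label{eq:qv}
\sum_{k\leqslant\tau}s_{k}^{2}m_{k}^{2}=O(\epsilon^{\frac16}).
\end{align}
Let $A^{(j)}_{l}=\sum_{k\leqslant l}s_{k}^{2}Y^{(j)}_{k-1}$. Apply (\ref{eq:lln}) to $b_{k}=m_{k}Z_{k}^{j}$ and to $b_{k}=a_{k}$. Up to errors whose maximum over $l$ is $O(\delta^{\frac12})$, we obtain
\begin{align*}
A^{(j)}_{l}\approx\sum_{k\leqslant l}s_{k}^{2}m_{k}Z_{k}^{j}\quad(1\leqslant j\leqslant N),\qquad A^{(0)}_{l}\approx\sum_{k\leqslant l}s_{k}^{2}a_{k}=Y_{l}-Y_{0}-\sum_{k\leqslant l}s_{k}m_{k}.
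\end{align*}
We bound the first expression by the Cauchy-Schwarz inequality and (\ref{eq:qv}), and the second by (\ref{eq:osc}), (\ref{eq:burk}) and (\ref{eq:qv}). This gives $(A^{(j)})^{\ast}=O(\epsilon^{\frac1{12}})$ for $0\leqslant j\leqslant N$.

\step{3} \emph{The product.} Fix $j$, and write $A=A^{(j)}$, $U=Y^{(j)}$ and $\Delta U_{k}=s_{k}m'_{k}+s_{k}^{2}a'_{k}$. Summation by parts gives
\begin{align*}
\mathcal{I}(U)=\sum_{k\leqslant\tau}U_{k-1}\Delta A_{k}=A_{\tau}U_{\tau}-\sum_{k\leqslant\tau}A_{k-1}\Delta U_{k}-\sum_{k\leqslant\tau}\Delta A_{k}\Delta U_{k}.
\end{align*}
The first term is at most $A^{\ast}U^{\ast}$. In the second, the drift is at most $A^{\ast}\sum_{k}s_{k}^{2}|a'_{k}|$, and (\ref{eq:burk}) controls the martingale part by $A^{\ast}(\sum_{k}s_{k}^{2}m_{k}'^{2})^{\frac12}$. All of these are $O(\epsilon^{\frac1{12}})$. The third term is $\sum_{k}O(s_{k}^{3})=O(\delta^{\frac12})$. Thus $\mathcal{I}(U)=O(\epsilon^{\frac1{12}})$.
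\end{proof}

\end{document}
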